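# Continuous loading of a magnetic trap beyond the collisional limit

Claude

*Autonomous unpublished manuscript*

We show theoretically that a magnetic trap (MT) loaded continuously from a magneto-optical trap (MOT) can be filled far beyond the density at which collisions with excited MOT atoms stop the usual loading. If the MOT sits above the potential minimum, these collisions and the loading together act as a thermal reservoir with a raised chemical potential. For sufficient flux and a large ratio $\chi$ of elastic to inelastic collisions among stored atoms, density and phase space density grow by a factor of order $\chi/\ln^2\chi$. We prove this from the nonlinear ergodic Boltzmann equation, starting from an empty trap and without assuming thermal equilibrium. Conversely, no geometry or time sequence in a trap of comparable depth gains more than a factor of order $\chi\ln^2\chi$ in mean density.

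PACS numbers: 37.10.Gh, 34.50.Rk, 05.20.Dd

---

Accumulating laser cooled atoms in a dark, magnetically trapped state has become a standard step towards quantum gases of chromium and strontium [1]. Stuhler *et al.* [2] demonstrated this continuous (cw) loading and found it limited by inelastic collisions with excited MOT atoms. The same loss appears in a Ioffe-Pritchard trap [3]. Simultaneous evaporation raised the phase space density to $7\times10^{-6}$, but left the peak density near $10^{17}\,$m$^{-3}$ [4]. About $10^{18}\,$m$^{-3}$ was reached in an optical well narrower than the MOT [5].

It is also well known that elastic collisions can concentrate atoms below the energy at which they are supplied. This idea underlies dimple traps [6], traps fed by atomic beams [7–9], and the continuous condensate obtained with narrow line cooling of strontium [10]. The closest theory is that of Roos *et al.* [8], who find a large gain by balancing a beam against evaporation and note that inelastic losses will limit it. The existing treatments [3,4,7,8,11] assume a thermal form for the cloud or its reservoir, or rely on numerical solutions. To our knowledge, the highest density that cw loading from a MOT can sustain has not been determined.

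In this letter we determine it up to logarithmic factors. Let $n_*$ be the density at which loading and loss in the MOT cancel. With a small MOT at the trap centre, the peak density cannot exceed $n_*$, however large $\chi$ is. We show that the best attainable mean density in traps with a depth of order $k_BT_{\rm MOT}\ln\chi$ obeys

$$
c\,\frac{\chi}{\ln^2\chi}\;\le\;\frac{\bar n_{\rm opt}}{n_*}\;\le\;C\,\chi\ln^2\chi \tag{1}
$$

for large $\chi$, with positive constants $c$ and $C$. The lower bound is reached at the MOT temperature by placing the MOT at a potential energy of about $k_BT_{\rm MOT}\ln\chi$. The stored atoms need no further laser cooling and no shielding from the MOT.

We consider the $\Lambda$-system of Ref. [2]. The MOT holds $N_e$ excited atoms with density $n_e(\mathbf r)$. They decay at a rate $\Gamma_{\rm ed}$ to the dark state and are trapped with efficiency $\eta$, so that the loading rate is $R=\eta\Gamma_{\rm ed}N_e$. Stored atoms of density $n(\mathbf r)$ are lost at the rate $\beta_{\rm ed}n_e$ by collisions with the MOT and at the rate $\beta n$ by collisions with each other. They scatter elastically with a constant cross section $\sigma$. With $\lambda$ the thermal wavelength and $\bar v$ the mean speed at $T_{\rm MOT}$, we define

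$$
n_*=\frac{\eta\Gamma_{\rm ed}}{\beta_{\rm ed}},\qquad z_*=n_*\lambda^3,\qquad \nu=n_*\sigma\bar v,\qquad \chi=\frac{\sigma\bar v}{\beta}. \tag{2}
$$

All energies are given in units of $k_BT_{\rm MOT}$. An atom has kinetic energy $K$ and potential energy $U\ge0$, measured from the trap minimum. It leaves the trap if $E=K+U$ exceeds the depth $w$. The occupation $f(\mathbf r,\mathbf p,t)$ of a phase space cell obeys

$$
\frac{df}{dt}=I[f]+\beta_{\rm ed}n_e\,(z_*e^{-K}-f)-\beta nf, \tag{3}
$$

where $d/dt$ is taken along a trajectory and $I$ is Boltzmann's collision integral.

Equation (3) contains the two loss processes identified in Refs. [2–4]. It treats the MOT as a fixed reservoir and the stored atoms as a classical gas in one substate. Elastic collisions with MOT atoms, photon reabsorption, and background, Majorana and three-body losses are neglected. As is customary, we take for granted that solutions exist and obey the usual balance laws. The trap is empty at $t=0$. We write $N$ for the number of stored atoms and $\bar n=N^{-1}\int n^2d^3r$ for their mean density.

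The known limit follows by integrating Eq. (3) over phase space:

$$
\frac{dN}{dt}\le R\left(1-\frac{n_M}{n_*}\right)-\beta\bar nN. \tag{4}
$$

Here $n_M=N_e^{-1}\int n_en\,d^3r$ is the stored density at the MOT. Every steady state has $n_M\le n_*$, with or without evaporation. If $f$ depends only on energy, $n$ is largest at the potential minimum. A small MOT at the minimum therefore caps the peak density at $n_*$. For chromium, $\eta\approx0.3$, $\Gamma_{\rm ed}=127\,$s$^{-1}$ [2] and $\beta_{\rm ed}\approx5\times10^{-16}\,$m$^3$/s [4] give $n_*\approx8\times10^{16}\,$m$^{-3}$, close to the plateau seen in Ref. [4].

However, the MOT term in Eq. (4) restricts the density only where the MOT is. Suppose that $U=u$ throughout the MOT, which idealizes a small displaced MOT. For $\beta=0$ and $w=\infty$,

$$
f_G(E)=z_*e^{u-E} \tag{5}
$$

is an exact stationary solution of Eq. (3). It is constant along trajectories, satisfies $I[f_G]=0$, and equals $z_*e^{-K}$ inside the MOT. Its peak density is $n_*e^u$ and its temperature is $T_{\rm MOT}$ for every $u$. The potential energy of the loaded atoms causes no additional heating, because the MOT removes atoms at the same height. For $u=0$, Eq. (5) is the limiting form of the heating above the virial value $T_{\rm MOT}/3$ [2] that was identified in Ref. [4].

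It remains to find how much of the gain $e^u$ survives when $\beta>0$, and whether an empty trap gets there. Thermal equilibrium cannot be assumed for this purpose. The cloud is fed through its high energy tail, which is exponentially sparse and easily distorted.

We use the standard ergodic approximation [12]: motion in the trap mixes each energy shell faster than collisions and loading change it, so that $f=f(E,t)$. The density of states is $\rho(E)\propto E^s$, with $s=2$ for a harmonic trap and $s=7/2$ for a quadrupole trap. Integrating Eq. (3) over an energy shell, with the collision integral of Ref. [12], gives for $0\le E_4\le w$

$$
\begin{aligned}
\rho(E_4)\,\partial_tf_4={}&\frac{\nu}{z_*}\int dE_1dE_2dE_3\,\delta(E_1+E_2-E_3-E_4)\,\rho(E_{\min})\,(f_1f_2-f_3f_4)\\
&+R\,M(E_4-u)\left[1-\frac{f_4}{f_G(E_4)}\right]-L(E_4).
\end{aligned} \tag{6}
$$

Here $f_i=f(E_i)$, $f=0$ above $w$, and $E_{\min}$ is the smallest of the four energies. The Maxwell distribution is $M(K)=2\sqrt{K/\pi}\,e^{-K}$ for $K>0$ and zero otherwise, and $L$ is the shell integral of $\beta nf$.

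We measure the distance from the state (5) by

$$
\Delta^2=\frac1{N_G}\int_0^w\rho\,\big(\sqrt f-\sqrt{f_G}\big)^2dE,\qquad N_G=\int_0^w\rho f_G\,dE. \tag{7}
$$

The flux is specified by a number $\Lambda$ through $R=\beta(\Lambda n_*)^2V$, where $V$ is the volume of the region $U\le w$. Brackets denote the long time average over all stored atoms,

$$
\langle Y\rangle=\lim_{\tau\to\infty}\frac{\int_0^\tau NY\,dt}{\int_0^\tau N\,dt}.
$$

The limit is read as $\limsup$ in upper bounds and as $\liminf$ in lower bounds. From here on, $c$ and $C$ denote positive constants that depend only on $s$ and may change from line to line.

Our main result is that, for $u+5\le w\le2u$, every solution of Eq. (6) starting from an empty trap satisfies

$$
\big\langle\min(1,\Delta^2)\big\rangle\le C\,w^2e^u\left(\frac1\chi+\frac1\Lambda\right)\left(1+\chi we^{-w}\right). \tag{8}
$$

The same proof gives this bound for every stationary solution. We follow the entropy production method of kinetic theory [13]. The first step shows that the losses sustain only a small dissipation. The second step shows that a small dissipation forces $f$ to be close to $f_G$, with a constant that grows only as $w^2$ although the reservoir is in contact with an exponentially small part of the cloud.

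For the first step we write $f=f_G\psi^2$ for $E\le w$, with $\psi\ge0$, and set $\psi=1$ for $E>w$. The free energy

$$
\Phi=\int_0^w\rho f_G\,(\psi^2\ln\psi^2-\psi^2+1)\,dE
$$

is non-negative and starts at $N_G$. Its derivative is the integral of Eq. (6) against $\ln\psi^2$. We use

$$
A\ln(A/B)\ge(\sqrt A-\sqrt B)^2+A-B, \tag{9}
$$

which is $\ln x\le x-1$ for $x=\sqrt{B/A}$.

By the symmetry of the collision kernel, elastic collisions contribute $-(\nu/2z_*)\int d\mu\,A\ln(A/B)$ to $d\Phi/dt$. Here $A=\psi_1^2\psi_2^2$, $B=\psi_3^2\psi_4^2$, and

$$
d\mu=f_G(E_1)f_G(E_2)\,\rho(E_{\min})\,\delta(E_1+E_2-E_3-E_4)\,dE_1\cdots dE_4.
$$

The incoming energies $E_1,E_2$ lie in $[0,w]$. The outgoing energies may exceed $w$, so evaporation is included. By Eq. (9) this contribution is at most $-D+(\nu/2z_*)\int d\mu\,(B-A)$, where

$$
D=\frac{\nu}{2z_*}\int d\mu\,(\psi_1\psi_2-\psi_3\psi_4)^2. \tag{10}
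$$

Where $E_3,E_4\le w$, the measure is symmetric under exchange of the incoming and outgoing pairs, and $B-A$ integrates to zero. Elsewhere exactly one outgoing energy exceeds $w$. We call it $E_4$, which gives a factor of 2, and drop $-A$. Then $f_G(E_1)f_G(E_2)B=f(E_3)f_G(E_4)$ and $\rho(E_{\min})\le\rho(E_3)$. At fixed $E_3$ and $E_4$, the energy $E_1$ ranges over an interval of length at most $w$. The remainder is therefore at most $\nu we^{u-w}N$.

The MOT contributes $-R\int M(E-u)(\psi^2-1)\ln\psi^2\,dE$. Adding Eq. (9) for $(A,B)=(\psi^2,1)$ and $(1,\psi^2)$ gives $(\psi^2-1)\ln\psi^2\ge2(\psi-1)^2$. This contribution is thus at most $-P$, where

$$
P=R\int_{u+1}^we^{u-E}(\psi-1)^2dE. \tag{11}
$$

For the two-body loss we use $-\psi^2\ln\psi^2\le1$. Its contribution is at most $\beta\int n\,n_G\,d^3r$, where $n_G\le n_*e^u$ is the density belonging to $f_G$. Since $\nu=\chi\beta n_*$, the three terms add up to

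$$
\frac{d\Phi}{dt}+D+P\le\beta n_*e^u\left(1+\chi we^{-w}\right)N. \tag{12}
$$

The second step is the inequality

$$
\min(1,\Delta^2)\le Cw^2X,\qquad X=\frac{D}{\nu N}+\frac PR, \tag{13}
$$

which holds for any distribution with $N>0$. The idea is that the MOT fixes $\psi\approx1$ above $u$, and collisions pass this value down a ladder of fewer than $w$ energy steps.

To prove Eq. (13) we keep in $D$ only the collisions $(x,E+q)\to(E,x+q)$ with $1\le q\le2$. For these, $\rho(E_{\min})=\rho(\min\{x,E\})\ge\rho(x)(E/w)^s$. Hence

$$
D\ge\frac\nu2\int_1^2\!dq\int_0^{w-q}\!dE\left(\frac Ew\right)^{s}e^{u-E-q}\int_0^w\!dx\,\rho(x)f_G(x)\big[\psi(x)\psi(E+q)-\psi(x+q)\psi(E)\big]^2. \tag{14}
$$

We apply the Cauchy-Schwarz inequality to the square bracket and $\psi(x)$, using $\int\rho f_G\psi^2dx=N$. It shows that the inner integral is at least $N\xi(E)^2$, where

$$
\xi(E)=\psi(E+q)-a\,\psi(E),\qquad a=\frac1N\int_0^w\rho(x)f_G(x)\,\psi(x)\psi(x+q)\,dx. \tag{15}
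$$

The unknown distribution of collision partners now enters only through the number $a$, which does not depend on $E$. By Eq. (14) we can fix one $q\in[1,2]$ for which

$$
\int_0^{u+3}\left(\frac Ew\right)^se^{u-E}\,\xi^2\,dE\le\frac{2e^2D}{\nu N}. \tag{16}
$$

The weight in Eq. (16) is at least $c\,\omega(E)$, with $\omega(E)=\min(1,E^s)$. Indeed, on $[1,u+3]$ it is log-concave and takes its minimum at an end point. The end values are at least $(2u)^{-s}e^{u-1}$ and $2^{-s}e^{-3}$, both bounded below independently of $u$. On $[0,1]$ the weight is at least $E^s$ times its value at $E=1$.

We now put $y=\psi-1$ and introduce the windows and norms

$$
W_k=[u+1-kq,\;u+1-(k-1)q]\cap[0,\infty),\qquad\|y\|_k^2=\int_{W_k}\omega\,y^2dE,
$$

for $k=-1,0,1,\dots$ Only windows with $k<w$ are non-empty. The windows $W_{-1}$ and $W_0$ lie in $[u+1,u+5]$, and those with $k\ge0$ lie in $[0,u+3]$. By Eqs. (11) and (16) there is an $\epsilon=C\sqrt X$ with

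$$
\|y\|_{-1}\le\epsilon,\qquad\|y\|_0\le\epsilon,\qquad\|\xi\|_k\le\epsilon\quad(k\ge0). \tag{17}
$$

If $\epsilon>1/(8w)$, then $w^2X\ge c$ and Eq. (13) holds. We may therefore assume $\epsilon\le1/(8w)\le1/80$.

Equation (15) can be rearranged in two ways:

$$
(a-1)\,\psi(E)=y(E+q)-y(E)-\xi(E), \tag{18}
$$

$$
a\,y(E)=y(E+q)-\xi(E)-(a-1). \tag{19}
$$

Since $\omega$ is non-decreasing, $\|y(\cdot+q)\|_k\le\|y\|_{k-1}$. On $W_0$ we have $\|\psi\|_0\ge1-\epsilon$, so Eq. (18) gives $|a-1|\le3\epsilon/(1-\epsilon)\le4\epsilon$. With $\|1\|_k\le\sqrt2$, Eq. (19) then gives

$$
\|y\|_k\le\frac{\|y\|_{k-1}+7\epsilon}{1-4\epsilon}.
$$

For $k<w$ we have $(1-4\epsilon)^k\ge1-4\epsilon k\ge1/2$, and iteration yields

$$
\|y\|_k\le2(7k+1)\,\epsilon\le14\,w\epsilon. \tag{20}
$$

Finally, $\Delta^2\le C\int_0^wE^se^{-E}y^2dE$. Below $u+1$ we use $E^se^{-E}\le C\omega(E)e^{-E/2}$ and sum over the windows. All but the lowest have length at least 1, so the factors $e^{-E/2}$ are bounded by a geometric series, and this part is at most $Cw^2\epsilon^2$. The part above $u+1$ is at most $(2u)^se^{-u}P/R\le CX$. This proves Eq. (13).

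To combine the two steps, note that $\bar n\ge N/V$. Equation (4) gives $dN/dt\le R-\beta N^2/V$, and hence $N\le\Lambda n_*V$ at all times. Therefore $N/R\le1/(\beta n_*\Lambda)$, and Eq. (13) becomes

$$
N\min(1,\Delta^2)\le\frac{Cw^2}{\beta n_*}\left(\frac1\chi+\frac1\Lambda\right)(D+P). \tag{21}
$$

We integrate over time, insert Eq. (12), and divide by $\int_0^\tau N\,dt$. The boundary term $\Phi(0)-\Phi(\tau)\le N_G$ drops out if this integral diverges. It does diverge: $(\psi-1)^2\ge\frac12-\psi^2$ implies $P\ge p_1-p_2N$ with time independent $p_1,p_2>0$, so a finite $\int_0^\infty N\,dt$ would make $\int_0^\infty P\,dt$ infinite and contradict Eq. (12). This completes the proof of Eq. (8).

The lower bound in Eq. (1) follows by choosing

$$
e^u=\kappa\,\frac{\chi}{\ln^2\chi},\qquad w=2u,\qquad\Lambda\ge\chi, \tag{22}
$$

with a small fixed $\kappa$. For large $\chi$ we have $\chi we^{-w}\le1$ and $w\le2\ln\chi$, so the right hand side of Eq. (8) is at most $C\kappa$. Given $0<\delta<1$, we take $C\kappa\le\delta^3$. Then $\Delta\le\delta$ except during a fraction $\delta$ of the time, weighted as in our average.

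Whenever $\Delta\le\delta$, the Cauchy-Schwarz inequality gives

$$
\int|n-n_G|\,d^3r\le\int_0^w\rho\,|f-f_G|\,dE\le\Delta(2+\Delta)N_G\le3\delta N_G.
$$

Up to a fraction $3\delta$ of its atoms, the cloud is thus a thermal cloud at $T_{\rm MOT}$ with peak phase space density $z_*e^u$. The mean density of that thermal cloud tends to $2^{1/2-s}n_*e^u$ for large $w$. Using $\int n^2\ge(\int n\,n_G)^2/\int n_G^2$ with a fixed small $\delta$, we obtain $\langle\bar n\rangle\ge c\,n_*e^u$, as claimed. The flux at $\Lambda=\chi$ exceeds the unavoidable two-body loss of this cloud only by a power of $\ln\chi$.

We now show that the power of $\chi$ cannot be improved. For any MOT shape and position, any flux and any potential, all of which may depend on time, Eq. (3) implies

$$
\langle\bar n\rangle\le n_*\left(\frac{4}{3\sqrt\pi}\,w^{3/2}+\frac43\,\chi w^2\right). \tag{23}
$$

The only condition is that no stored atom has $K>w$. Ergodicity is not needed.

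Let $S$ be the part of phase space in which $f>z_*$, and let $F$ be the phase space integral of $f-z_*$ over $S$. By Liouville's theorem, motion in the potential cannot increase $F$ (compare Ref. [14]). The MOT term of Eq. (3) is negative on $S$. Elastic collisions create no atoms, so their net flux into $S$ is at most the collision rate of the atoms outside $S$. These atoms have $f\le z_*$ and $K\le w$, so their density is at most

$$
n_w=\frac{4}{3\sqrt\pi}\,w^{3/2}\,n_*.
$$

Relative speeds do not exceed $\sqrt{\pi w}\,\bar v$, which bounds the flux by $\sigma\bar v\sqrt{\pi w}\,n_wN$. The two-body loss from $S$ is at least $\beta(\bar n-n_w)N$. Thus

$$
\frac{dF}{dt}\le\beta N\left[n_w\left(1+\chi\sqrt{\pi w}\right)-\bar n\right]. \tag{24}
$$

Since $F(0)=0$ and $F\ge0$, integration over time gives Eq. (23). The argument also applies to Eq. (6), where $S$ is a union of energy shells. For $w$ of order $\ln\chi$ it gives the upper bound in Eq. (1). For $\sigma=0$ no term increases $F$, and $f\le z_*$ at all times. Without elastic collisions, pulsing or moving the MOT therefore cannot lift the phase space density above $z_*$.

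The constant in Eq. (8) is large and we have not optimized it. The following estimate of the practical gain is not part of the proof. We adapt the flux balance of Ref. [8] and assume $f=f_G$ above $u$ and a thermal cloud of temperature $\theta T_{\rm MOT}$ below $u$, with $u\gg\theta$. By Eq. (6) the cloud captures about $\nu uN$ atoms per unit time, each with mean energy $u+1$. It returns atoms with mean energy $u+\theta$, and loses $\beta\bar nN$ atoms with energies of order $\theta$. To leading order in $\theta/u$, the balance of number and energy gives

$$
\bar n\approx(\theta-1)\,\chi\,n_*. \tag{25}
$$

The peak phase space density is then $2^{s-1/2}(\theta-1)\theta^{-3/2}\chi z_*$. It is largest at $\theta=3$, where it equals $1.1\,\chi z_*$ in a harmonic trap and $3.1\,\chi z_*$ in a quadrupole trap. This suggests that the logarithm in the lower bound can be avoided by tolerating some heating.

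In an experiment the MOT can be displaced by unbalancing its beams, an effect listed as a source of heating in Ref. [3]. For a moment of $6\,\mu_B$, a gradient of 10 G/cm and $T_{\rm MOT}=100\,\mu$K, each 0.25 mm of displacement raises $u$ by one. A MOT of finite size within $u\le U\le u+\frac12$ is covered by our proof if its transfer rate is attenuated by the factor $e^{u-U}$. The MOT term in Eq. (3) is then still $\beta_{\rm ed}n_e(f_G-f)$, and Eq. (12) is unchanged. We have not proved a lower bound for an extended MOT with a uniform transfer rate.

Metastable chromium has $\chi\approx5$ [4], far from the regime of Eq. (1), and we claim no large gain for it. The result concerns stored states with weak inelastic loss. Alkali ground states in a dark-spot MOT [3] are candidates, subject to the losses neglected in Eq. (3).

In summary, the density limit that MOT collisions impose on cw loading applies only at the position of the MOT. Raising the MOT above the trap minimum lets the same collisions maintain a much denser cloud at the MOT temperature. Within the ergodic Boltzmann equation we have proved that an initially empty trap reaches a density of order $n_*\chi/\ln^2\chi$, and that no loading protocol at comparable depth can improve on this by more than logarithmic factors. Up to such factors, the limit $\eta\Gamma_{\rm ed}/\beta_{\rm ed}$ is replaced by $\eta\Gamma_{\rm ed}\,\sigma\bar v/(\beta_{\rm ed}\beta)$. An experimental test, and the extension to three-body loss and quantum statistics as $z_*e^u$ approaches unity, remain open.

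---

[1] A. Griesmaier *et al.*, Phys. Rev. Lett. **94**, 160401 (2005); S. Stellmer *et al.*, Phys. Rev. Lett. **103**, 200401 (2009).

[2] J. Stuhler, P. O. Schmidt, S. Hensler, J. Werner, J. Mlynek, and T. Pfau, Phys. Rev. A **64**, 031405(R) (2001), arXiv:quant-ph/0011113.

[3] P. O. Schmidt *et al.*, J. Opt. B **5**, S170 (2003), arXiv:quant-ph/0211032.

[4] R. Chicireanu *et al.*, Phys. Rev. A **76**, 023406 (2007), arXiv:physics/0612133.

[5] R. Chicireanu *et al.*, Eur. Phys. J. D **45**, 189 (2007), arXiv:0705.1479. There a slight offset between the well and the MOT increased the atom number, which was attributed to reduced Majorana loss.

[6] P. W. H. Pinkse *et al.*, Phys. Rev. Lett. **78**, 990 (1997); D. M. Stamper-Kurn *et al.*, Phys. Rev. Lett. **81**, 2194 (1998).

[7] J. Williams, R. Walser, C. Wieman, J. Cooper, and M. Holland, Phys. Rev. A **57**, 2030 (1998).

[8] C. F. Roos, P. Cren, D. Guéry-Odelin, and J. Dalibard, Europhys. Lett. **61**, 187 (2003), arXiv:cond-mat/0206581.

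[9] M. Falkenau *et al.*, Phys. Rev. Lett. **106**, 163002 (2011), and arXiv:1202.6167; J. Mahnke *et al.*, arXiv:1506.06565.

[10] S. Stellmer, B. Pasquiou, R. Grimm, and F. Schreck, Phys. Rev. Lett. **110**, 263003 (2013); C.-C. Chen *et al.*, Nature **606**, 683 (2022).

[11] S. Dutta and E. J. Mueller, Phys. Rev. A **91**, 013601 (2015), arXiv:1407.2557; K. Kovalchuk *et al.*, arXiv:2606.11428.

[12] O. J. Luiten, M. W. Reynolds, and J. T. M. Walraven, Phys. Rev. A **53**, 381 (1996). Their prefactor $m\sigma/\pi^2\hbar^3$ becomes $\sigma\bar v/\lambda^3=\nu/z_*$ in our units.

[13] L. Desvillettes, Commun. Math. Phys. **123**, 687 (1989); C. Villani, Commun. Math. Phys. **234**, 455 (2003). For a gas coupled to a heat bath, see J. Evans and A. Pilakoutas, arXiv:2611.07999.

[14] W. Ketterle and D. E. Pritchard, Phys. Rev. A **46**, 4051 (1992).
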